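\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Conventions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ce}{ce}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tH}{\widetilde{H}}

\title{How far from affine are the moduli spaces\\ of smooth complete intersections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

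\begin{document}
\maketitle

\begin{abstract}
The moduli space of smooth complete intersections of degrees $d_1\leq\dots\leq d_c$ in $\PP^N$ is affine when the degrees are equal. We show that its cohomological dimension in characteristic zero is at most the number of pairs $(i,j)$ with $d_i<d_j$. This holds for every $N$ if $d_2=\dots=d_c$, and for $N$ above an explicit bound in general. Equality holds when each degree divides the next. The $\ell$-adic versions of these statements hold in every characteristic.
\end{abstract}

\section{Introduction}

\subsection{Affineness of moduli spaces}

Smooth hypersurfaces of degree at least $3$ have an affine moduli space, by a theorem of Mumford (\cite{GIT}, Prop.~4.2). Smooth curves of genus $g\geq 3$ do not, and one tries instead to bound the failure of affineness. Diaz \cite{Diaz} proved that complete subvarieties of $M_g$ have dimension at most $g-2$, and Looijenga conjectured that $M_g$ is covered by $g-1$ affine open subsets (see \cite{RV}).

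Two invariants measure this failure for a separated algebraic space $U$ of finite type over an algebraically closed field $k$. The \emph{cohomological dimension} $\cd(U)$ is the least $q$ such that $H^i(U,\cF)=0$ for all $i>q$ and all quasi-coherent sheaves $\cF$. It vanishes exactly when $U$ is affine. The \emph{cohomological excess} $\ce(U)$, a notion due to Looijenga (see \cite{Chaudhuri}), is the least $q$ such that
$$H^i(U,\cF)=0\quad\text{for all } i>q+\dim\Supp\cF$$
and all constructible $\Ql$-sheaves $\cF$, where $\ell$ is a fixed prime invertible in $k$. It vanishes when $U$ is affine, by Artin's theorem.

In this paper we bound both invariants for moduli spaces of smooth complete intersections, and we compute them for many multidegrees.

\subsection{Statement of the main results}

Fix integers $1\leq c\leq N-1$ and $2\leq d_1\leq\dots\leq d_c$, with $(c,d_1)\neq(1,2)$. Let $H$ be the Hilbert scheme of smooth complete intersections of these degrees in $\PP^N_k$. The group $G=PGL_{N+1}$ acts properly on $H$ (\cite{Bsep}, Th\'eor\`eme~1.7). By \cite{KM}, the stack $[H/G]$ therefore has a coarse moduli space $M$, which is a separated algebraic space.

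Benoist \cite{Bqp} asked whether $M$ is a scheme, whether it is quasi-projective, and whether it is affine. His Th\'eor\`eme~1.1, proved over $\mathbb{Z}$, says that $M$ is affine if $d_1=\dots=d_c$, and quasi-projective if $d_1<d_2=\dots=d_c$ and a numerical condition holds. We extend the first assertion to unequal degrees. Set
$$\nu=\#\{(i,j): d_i<d_j\},\qquad b=\#\{i: d_i<d_c\}.$$

\begin{thm}\label{upper}
Assume that
\begin{equation}\label{hyp}
b\leq 1\qquad\text{or}\qquad N-c\;\geq\; b\left(\binom{d_{b-1}+b-2}{b-1}-1\right).
\end{equation}
\begin{enumerate}[(i)]
\item If $k$ has characteristic zero, then $\cd(M)\leq\nu$.
\item In every characteristic, $\ce(M)\leq\nu$.
\end{enumerate}
\end{thm}

The case of equal degrees is the case $\nu=0$. The condition $b\leq1$ means that $d_2=\dots=d_c$. Thus all the multidegrees treated in \cite{Bqp} are covered, with no numerical condition. Any other multidegree is covered once $N$ is large, and the bound $\nu$ does not depend on $N$. For $b=2$, condition (\ref{hyp}) reads $N-c\geq 2d_1-2$. In particular, (\ref{hyp}) holds for all Fano and Calabi--Yau complete intersections of codimension at most $3$.

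A proper subspace of $M$ of dimension $m$ has nonzero $\ell$-adic cohomology in degree $2m$. So (ii) gives an analogue of Diaz's theorem.

\begin{cor}
If (\ref{hyp}) holds, complete subvarieties of $M$ have dimension at most $\nu$, and $H^i(M,\Ql)=0$ for $i>\dim M+\nu$.
\end{cor}

Our second result is a lower bound, valid for every $N$.

\begin{thm}\label{lower}
Let $\mathcal D\subset\{d_1,\dots,d_c\}$ be totally ordered by divisibility. Let $\nu(\mathcal D)$ be the number of pairs $(i,j)$ such that $d_i<d_j$ and $d_i,d_j\in\mathcal D$. Then $\ce(M)\geq\nu(\mathcal D)$. In characteristic zero, also $\cd(M)\geq\nu(\mathcal D)$.
\end{thm}

In particular, if one degree properly divides another, then $M$ is not affine, whatever $N$ and the characteristic. This answers Benoist's third question negatively for those degrees. Together, the two theorems show that the bound $\nu$ is optimal.

\begin{cor}
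Suppose that each $d_i$ divides $d_{i+1}$ and that (\ref{hyp}) holds. Then $\ce(M)=\nu$, and $\cd(M)=\nu$ in characteristic zero.
\end{cor}

For instance, for the degrees $(d,ad,\dots,ad)$ with $a\geq2$, the value is $c-1$ for every $N$.

Three questions are left open. We do not know whether (\ref{hyp}) can be removed; without it, we only bound the complete subvarieties of $H$ (Proposition~\ref{complete}). We do not know whether (i) holds in positive characteristic. And when the degrees are unequal but none properly divides another, we do not decide whether $M$ is affine.

\subsection{The case $d_1<d_2=\dots=d_c$}\label{model}

The idea of the proof is easiest to see in this case. Each $X\in H$ lies on a unique hypersurface $Y$ of degree $d_1$. This hypersurface may be singular, but it is smooth along $X$. Consider the space $T$ of triples $(X,x,L)$, where $x\in X$ and $L$ is a line meeting $Y$ transversally at $x$.

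Transversality is the nonvanishing of one section of a line bundle, and the space of triples $(Y,x,L)$ turns out to be affine. Over it, $T$ is the complement of the discriminant in a Grassmann bundle, cut by the closed condition $x\in X$. So $T$ is affine. On the other hand, $T$ is an $\Aff^{N-1}$-bundle over the universal family $\cX\to H$, and this forces $\cd(\cX)\leq N-1$. The fibres of $\cX\to H$ are projective of dimension $N-c$, so $\cd(H)\leq c-1=\nu$.

\subsection{Plan of the paper}

In general we choose the equations one at a time. Section~\ref{constr} builds the corresponding tower of parameter spaces. We would like the $j$-th equation to contribute at most $c-j$, by the argument above. There is a new difficulty: the equations must form a regular sequence, and this condition is not the complement of a divisor.

In Section~\ref{lines} we show that transversality at a single point implies regularity, provided that the point satisfies some auxiliary equations. Their number does not depend on $N$. Hypothesis (\ref{hyp}) ensures that there are at most $\dim X$ of them, and in that case the points where they fail do not contribute to the top cohomology. Theorem~\ref{upper} is deduced in Section~\ref{proof}.

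The cohomological statements used there are of a general nature, and their proofs are postponed to Section~\ref{amplitude}. Theorem~\ref{lower} is proved in Section~\ref{optimal}.

\subsection{Relation to other work}

Over $\mathbb C$, the quasi-projectivity results of \cite{Bqp} were extended by Bakker, Brunebarbe and Tsimerman \cite{BBT}, using period maps. Quasi-projectivity plays no role here.

Benoist \cite{Bbir} asks whether $H$ and $M$ contain complete curves when $c=2$. For $N=3$, Chang and Ran \cite{CR} show that complete families of smooth nondegenerate space curves have dimension at most $1$. For $N=3$ and degrees $(2,3)$, the space $M$ parametrizes nonhyperelliptic curves of genus $4$, and our upper bound also follows from the affine stratification of Fontanari and Looijenga \cite{FL}.

Three ideas are borrowed. The use of the discriminant comes from \cite{GIT} and \cite{Bqp}. The use of an affine space bundle with affine total space goes back to Jouanolou; we use it as in the proof of Sommese's theorem given in \cite{Laz}, \S7.1. The family in Section~\ref{optimal} is an iterated version, with matrices as parameters, of Mori's degeneration of hypersurfaces to cyclic covers (\cite{Mori}, Example~4.3).

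\section{Geometry of the scheme $\tH$}

\begin{conv}
All schemes and algebraic spaces are separated and of finite type over $k$, except for spectra of valuation rings and their fibres in Section~\ref{optimal}. We put $n=N-c\geq1$, and we write $x=(x_0,\dots,x_N)$ for the coordinates of $\PP^N$. Projective and Grassmann bundles parametrize subspaces.
\end{conv}

\subsection{Constructions}\label{constr}

Let $Y\subset\PP^N_S$ be a flat family of complete intersections of positive dimension and of degrees $(d_1,\dots,d_j)$. We use the following standard facts (see \cite{Sernesi}, \S4.6.1). The graded pieces of the homogeneous ideal $I_Y\subset\cO_S[x]$ and of $R_Y=\cO_S[x]/I_Y$ are locally free and commute with base change. Locally on $S$, the ideal $I_Y$ is generated by $j$ forms of degrees $d_1,\dots,d_j$.

\paragraph{The tower.}
We define schemes $P_j$, for $0\leq j\leq b$, carrying families $Y_j$ of complete intersections of degrees $(d_1,\dots,d_j)$. Start with $P_0=\Spec k$ and $Y_0=\PP^N$. Let $\bar P_j\to P_{j-1}$ be the projective bundle of lines $\langle F_j\rangle$ in $(R_{Y_{j-1}})_{d_j}$. Let $P_j\subset\bar P_j$ be the open subset over which $Y_j=Y_{j-1}\cap\{F_j=0\}$ has fibres of dimension $N-j$.

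Over $P_b$, form the Grassmann bundle of subspaces of dimension $c-b$ in $(R_{Y_b})_{d_c}$. Let $\tH$ be the open subset where the subspace cuts out on $Y_b$ a smooth scheme $X$ of dimension $n$. Thus $\tH$ parametrizes chains
$$\PP^N=Y_0\supset Y_1\supset\dots\supset Y_b\supset X$$
of complete intersections, in which only $X$ is required to be smooth.

\paragraph{The map to $H$.}
Let $c_\delta$ be the number of $i$ with $d_i=\delta$. The minimal generators of $I_X$ of degree $\delta$ form a vector bundle $(I_X/(x)I_X)_\delta$ of rank $c_\delta$ on $H$. Giving a chain above $X$ amounts to giving a complete flag in this bundle for each $\delta<d_c$.

Indeed, suppose that $Y_j$ is defined by all the equations of $X$ of degree less than $\delta$. Then this bundle is $(I_X/I_{Y_j})_\delta$, and the next $c_\delta$ equations of the chain form a basis of it. Conversely, any basis is part of a minimal system of generators of $I_X$, hence of a regular sequence.

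So $\tH\to H$ is a product of flag bundles. Its relative dimension $f$ is the number of pairs $i<j\leq b$ with $d_i=d_j$. Counting the pairs $i<j\leq c$ with $i\leq b$ gives
\begin{equation}\label{count}
\sum_{i=1}^b(c-i)=\nu+f.
\end{equation}

\begin{lem}\label{last}
The morphism $\tH\to P_b$ is affine.
\end{lem}

\begin{proof}
Let $V=\prod_{i=1}^c k[x]_{d_i}$. We first recall why the tuples that do not define a smooth complete intersection form a hypersurface in $V$ (see also \cite{Bdeg}). Consider the pairs $(F,x)\in V\times\PP^N$ such that the $F_i$ vanish at $x$ and have linearly dependent differentials there. They form an irreducible closed subset of codimension $c+(N-c+1)$, hence of dimension $\dim V-1$. Take $F_i=x_0^{d_i-1}x_i$ for $i<c$ and $F_c=x_0^{d_c-2}Q(x_c,\dots,x_N)$, where $Q$ defines a smooth quadric. The point $[1:0:\dots:0]$ is isolated in the fibre over this tuple. So the image in $V$ is an irreducible hypersurface $\{\Delta=0\}$.

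The group $GL_{c-b}$, acting on the last $c-b$ forms, preserves this hypersurface. It therefore multiplies $\Delta$ by $\det^m$ for some $m\geq0$. We have $m>0$, because $\Delta$ vanishes when these forms are zero.

Locally on $P_b$, choose equations $F_1,\dots,F_b$ of $Y_b$ and a linear lifting of $(R_{Y_b})_{d_c}$ to forms of degree $d_c$. Then $\Delta$ defines a section of the $m$-th power of the Pl\"ucker bundle, and $\tH$ is its nonvanishing locus. The Pl\"ucker bundle is relatively ample, so this locus is affine over the base.
\end{proof}

\subsection{Transversal lines}\label{lines}

In this subsection we fix $1\leq j\leq b$ and a morphism $S\to P_{j-1}$. Write $Y$, $\bar P$ and $P$ for the pullbacks to $S$ of $Y_{j-1}$, $\bar P_j$ and $P_j$. We make the following assumptions, which hold locally on $S$.
\begin{enumerate}[(a)]
\item The ideal of $Y$ is generated by forms $F_1,\dots,F_{j-1}\in\cO(S)[x]$ of degrees $d_1,\dots,d_{j-1}$.
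\item The bundle $(R_Y)_{d_j}$ has a basis represented by forms in $\cO(S)[x]$. The universal linear combination of these forms is a section $F_j$ of $\cO(1,d_j)$ on $\bar P\times\PP^N$.
\item There is a subspace $E\subset k^{N+1}$ of dimension $j-1$ such that $\PP(E)$ is disjoint from every fibre of $Y$.
\end{enumerate}

Let $\mathrm{Gr}$ be the Grassmannian of lines in $\PP^N$. Let $\bar T_0\subset\bar P\times\PP^N\times\mathrm{Gr}$ be the closed subscheme of triples $(p,x,L)$ such that
\begin{itemize}
\item $x\in L$ and $F_j(x)=0$;
\item $F_i|_L$ vanishes to order at least $2$ at $x$, for all $i<j$.
\end{itemize}
Let $\bar T\subset\bar T_0$ be the open subset where $x$ is a simple zero of $F_j|_L$.

\begin{lem}\label{Taffine}
The scheme $\bar T$ is affine over $S$.
\end{lem}

\begin{proof}
Let $\mathcal A_1\subset\mathcal A_2$ be the tautological bundles corresponding to $x\in L$. On $\bar T_0$, the derivative of $F_j|_L$ at $x$ is a section of
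$$\cO_{\bar P}(1)\otimes\mathcal A_1^{-(d_j-1)}\otimes(\mathcal A_2/\mathcal A_1)^{-1}
=\cO_{\bar P}(1)\otimes\cO_{\PP^N}(d_j-2)\otimes\cO_{\mathrm{Gr}}(1).$$
Its nonvanishing locus is $\bar T$. If $d_j\geq3$, this line bundle is ample over $S$, and we are done.

Suppose that $d_j=2$. The discriminant of the binary quadratic form $F_j|_L$ is a section of $\cO(2,2)$ on $\bar P\times\mathrm{Gr}$, so its nonvanishing locus $D$ is affine over $S$. In every characteristic, $\bar T$ is the preimage of $D$ in $\bar T_0$. The map $\bar T\to D$ is proper, and it has finite fibres because $x$ is a root of $F_j|_L\neq0$. Hence it is finite.
\end{proof}

\begin{lem}\label{bundle}
Let $Z\to\bar P\times\PP^N$ be a morphism along which $F_1,\dots,F_j$ vanish and have linearly independent differentials with respect to $x$. Then the pullback of $\bar T$ to $Z$ is, Zariski locally on $Z$, isomorphic to $\Aff^{N-j}_Z$.
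\end{lem}

\begin{proof}
The lines through $x$ form the projective space $\PP(T_x\PP^N)$. The conditions $dF_1=\dots=dF_{j-1}=0$ define a projective subbundle of relative dimension $N-j$. The condition $dF_j\neq0$ removes a relative hyperplane from it.
\end{proof}

\paragraph{A criterion for regular sequences.}
A point $(p,x,L)$ of $\bar T$ need not lie over $P$, because $F_j$ may vanish on a component of $Y$. We now give equations on $x$ that rule this out.

Suppose that $j\geq2$. Choose coordinates $e=(e_1,\dots,e_{j-1})$ on $E$, and expand
$$F_i(x+e)=\sum_{\alpha\in\mathbb N^{j-1}}g_{i,\alpha}(x)\,e^\alpha\qquad(1\leq i\leq j).$$
Let $\Gamma$ be the family of those $g_{i,\alpha}$ for which $0<|\alpha|<\min(d_i,d_{j-1})$. Its members are sections of line bundles on $\bar P\times\PP^N$, and they have positive degree $d_i-|\alpha|$ in $x$. For $j=1$, let $\Gamma$ be empty.

For $j\geq2$, counting monomials gives
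$$\#\Gamma\leq j\left(\binom{d_{j-1}+j-2}{j-1}-1\right).$$
The right-hand side increases with $j$. So (\ref{hyp}) implies
\begin{equation}\label{budget}
\#\Gamma\leq n.
\end{equation}

\begin{prop}\label{regular}
Let $(p,x,L)\in\bar T(k)$. If all members of $\Gamma$ vanish at $(p,x)$, then $p\in P$.
\end{prop}

\begin{proof}
For $j=1$ we have $P=\bar P$, so assume $j\geq2$. We work in the fibre over $p$ and put $d=d_{j-1}$. Represent $x$ by a vector, and choose a vector $v$ that spans $L$ together with $x$. We must show that $F_j$ vanishes on no irreducible component of $Y$.

The forms $F_1,\dots,F_j$ vanish at $x$. So the hypothesis says that
\begin{equation}\label{taylor}
F_i(x+e)=F_i(e)\ \text{ for } i<j,\qquad F_j(x+e)\in(e_1,\dots,e_{j-1})^d.
\end{equation}
By (c), the forms $F_1|_E,\dots,F_{j-1}|_E$ have no nontrivial common zero, and $x\notin\PP(E)$. By (\ref{taylor}), the linear space of dimension $j-1$ spanned by $x$ and $\PP(E)$ meets $Y$ only at $x$. It meets every component of $Y$, since these have codimension $j-1$. Hence every component of $Y$ passes through $x$.

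It now suffices to show that $Y\cap\{F_j=0\}$ has dimension at most $N-j$ at $x$. The differential of $F_j$ at $x$ vanishes on $x$ and on $E$, but not on $v$. So $x$, $E$ and $v$ span a linear space $\Pi\subset\PP^N$ of dimension $j$. We show that $x$ is an isolated point of $\Pi\cap Y\cap\{F_j=0\}$.

The completed local ring of this intersection at $x$ is $k[[e,t]]/(f_1,\dots,f_j)$, where
$$f_i=F_i(x+e+tv)=F_i(x+e)+t\,u_i(e,t).$$
By the definition of $\bar T$, we have $u_i(0,0)=0$ for $i<j$, and $u_j(0,0)\neq0$. Therefore $k[[e,t]]/(f_j)=k[[e]]$, and by (\ref{taylor}) the image of $t$ lies in $(e)^d$. In this quotient,
$$f_i\equiv F_i(e)\pmod{(e)^{d+1}}\qquad(i<j).$$
Since $d_i\leq d$, the initial ideal of $(f_1,\dots,f_{j-1})$ contains the forms $F_i|_E$. These have no nontrivial common zero, so the local ring has finite length.
\end{proof}

\subsection{Proof of the upper bound}\label{proof}

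We treat two settings at the same time. In each, a space $U$ has a triangulated category $D(U)$ with a $t$-structure.
\begin{itemize}
\item[(C)] The field $k$ has characteristic zero, and $D(U)$ is the bounded derived category of quasi-coherent sheaves, with its usual $t$-structure.
\item[(E)] The field $k$ is arbitrary, and $D(U)=D^b_c(U,\Ql)$, with the perverse $t$-structure \cite{BBD}. Thus $K\in D^{\leq0}(U)$ means that $\dim\Supp\mathcal H^i(K)\leq-i$ for all $i$.
\end{itemize}

\begin{defi}
The \emph{amplitude} $a(U/S)$ of a morphism $g:U\to S$ is the least $q$ such that $Rg_*D^{\leq0}(U)\subset D^{\leq q}(S)$. It is $-\infty$ if $U$ is empty.
\end{defi}

So $a(U/k)$ is $\cd(U)$ in setting (C) and $\ce(U)$ in setting (E). We shall use the properties of the amplitude proved in Section~\ref{amplitude}, which does not depend on the present section.

\begin{prop}\label{step}
Assume (\ref{hyp}). For $0\leq j\leq b$, put $q_j=\sum_{i=j+1}^b(c-i)$. Then, for every morphism $S\to P_j$,
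$$a(\tH\times_{P_j}S\,/\,S)\leq q_j.$$
\end{prop}

\begin{proof}
We use descending induction on $j$. The case $j=b$ follows from Lemma~\ref{last} and Lemma~\ref{formal}(iii).

Assume the statement for some $j\geq1$, and let $S\to P_{j-1}$ be a morphism. By Lemma~\ref{formal}(ii), we may assume that $S$ satisfies (a), (b) and (c). We keep the notation of Section~\ref{lines}. Set
$$U=\tH\times_{P_{j-1}}S=\tH\times_{P_j}P,$$
which we may suppose nonempty. Let $\cX\subset U\times\PP^N$ be the universal smooth complete intersection. By Lemma~\ref{formal}(iv),
\begin{equation}\label{e1}
a(\cX/S)\geq a(U/S)+n.
\end{equation}

Consider the following open subsets of $\bar P\times\PP^N$:
$$W'=P\times\PP^N,\qquad W''=\bigcup_{g\in\Gamma}\{g\neq0\},\qquad W=W'\cup W''.$$
Let $\phi:\cX\to W'$ be the natural map. We check the hypotheses of Proposition~\ref{key}.
\begin{itemize}
\item By Proposition~\ref{regular}, the projection of $\bar T$ to $\bar P\times\PP^N$ lands in $W$. By Lemma~\ref{Taffine}, $\bar T$ is affine over $S$.
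\item Along $\cX$, the forms $F_1,\dots,F_j$ have independent differentials, since they are among the $c$ equations of a smooth complete intersection. By Lemma~\ref{bundle}, $T=\cX\times_W\bar T$ is an $\Aff^{N-j}$-bundle over $\cX$.
\item Let $\bar T'\subset\bar T$ be the preimage of $W'$. Then $T$ is a closed subscheme of $\tH\times_{P_j}\bar T'$. By induction, $a(T/\bar T')\leq q_j$.
\end{itemize}
Proposition~\ref{key} now gives
\begin{equation}\label{e2}
a(\cX/S)\leq\max\big(q_j+N-j,\ a(\phi^{-1}(W'')/S)\big).
\end{equation}

Each $g\in\Gamma$ has positive degree in $x$, so its nonvanishing locus in $\cX$ is affine over $U$. By (\ref{budget}), $\phi^{-1}(W'')$ is a union of at most $n$ such open sets. Lemma~\ref{formal}(i) and (iii) give
$$a(\phi^{-1}(W'')/S)\leq a(U/S)+n-1.$$
By (\ref{e1}), this is smaller than $a(\cX/S)$. So (\ref{e2}) yields $a(\cX/S)\leq q_j+N-j$. Using (\ref{e1}) again,
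$$a(U/S)\leq q_j+N-j-n=q_j+c-j=q_{j-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Proposition~\ref{step} for $j=0$ and by (\ref{count}), we have $a(\tH/k)\leq\nu+f$. Since $\tH\to H$ is a product of flag bundles of relative dimension $f$, Lemma~\ref{formal}(iv) gives $a(H/k)\leq\nu$. Finally, $a(M/k)=a(H/k)$ by Lemma~\ref{quotient}.
\end{proof}

One consequence of the argument survives without (\ref{hyp}).

\begin{prop}\label{complete}
For all degrees, all $N$ and every characteristic, complete subvarieties of $H$ have dimension at most $\nu$.
\end{prop}

\begin{proof}
Let $B\subset\tH$ be the preimage of a complete subvariety of $H$, and let $B_j$ be its image in $P_j$. The map $B\to B_b$ is finite by Lemma~\ref{last}. By (\ref{count}), it suffices to show that the fibre $\Phi$ of $B_j\to B_{j-1}$ over a closed point $S$ has dimension at most $c-j$.

Let $Z\subset\bar P\times\PP^N$ be the image of the universal family over $B\times_{P_{j-1}}S$. It is complete, of dimension at least $\dim\Phi+n$. Its preimage in $\bar T$ is affine by Lemma~\ref{Taffine}, and is an $\Aff^{N-j}$-bundle over $Z$ by Lemma~\ref{bundle}. This preimage has dimension $\dim Z+N-j$ and has the same $\ell$-adic cohomology as $Z$. Artin's vanishing theorem gives $2\dim Z\leq\dim Z+N-j$. Hence $\dim\Phi\leq N-j-n=c-j$.
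\end{proof}

\section{Bounding the amplitude}\label{amplitude}

We work in either of the settings (C) and (E). For $g:U\to S$ and $K\in D(U)$, let $h^i(U/S,K)$ be the $i$-th cohomology object of $Rg_*K$ for the given $t$-structure. Tate twists are omitted.

\subsection{General properties}

\begin{lem}\label{formal}
Let $U\to S$ be a morphism.
\begin{enumerate}[(i)]
\item If it factors through $S'$, then $a(U/S)\leq a(U/S')+a(S'/S)$.
\item If $(S_\lambda)$ is an open cover of $S$, then $a(U/S)\leq\max_\lambda a(U\times_SS_\lambda/S_\lambda)$.
\item If $U$ is a union of $m$ open subsets that are affine over $S$, then $a(U/S)\leq m-1$. In particular, the amplitude is finite if $U$ is a nonempty scheme.
\item If $\pi:\cX\to U$ is a smooth projective morphism of schemes with geometrically connected fibres of dimension $m$, then $a(\cX/S)\geq a(U/S)+m$.
\end{enumerate}
\end{lem}

\begin{proof}
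Parts (i) and (ii) follow from the definition. For $m=1$, part (iii) is Serre's vanishing theorem in setting (C). In setting (E) it is Artin's theorem that affine morphisms are right $t$-exact (\cite{BBD}, Th\'eor\`eme~4.1.1). The general case follows by Mayer--Vietoris.

For (iv), let $q=a(U/S)$, and choose $K\in D^{\leq0}(U)$ with $h^q(U/S,K)\neq0$. Put $K'=\pi^*K\otimes\omega_{\cX/U}$ in setting (C), and $K'=\pi^*K[m]$ in setting (E). Then $K'\in D^{\leq0}(\cX)$. The projection formula and the trace map give a distinguished triangle
$$C\to R\pi_*K'\to K[-m]\to C[1].$$
Here $C$ is $K\otimes^L\tau_{<m}R\pi_*\omega_{\cX/U}$ in setting (C), and $K\otimes(\tau_{<2m}R\pi_*\Ql)[m]$ in setting (E). In both cases $C\in D^{\leq m-1}(U)$; in the second we use that the sheaves $R^i\pi_*\Ql$ are lisse. Hence $h^{q+m+1}(U/S,C)=0$, and $h^{q+m}(\cX/S,K')$ surjects onto $h^q(U/S,K)\neq0$.
\end{proof}

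\begin{lem}\label{quotient}
The morphism $\rho:H\to M$ is affine, and $a(M/k)=a(H/k)$.
\end{lem}

\begin{proof}
\'Etale locally on $M$, the stack $\mathcal M=[H/G]$ has a finite flat cover by an affine scheme \cite{KM}. Since $H\to\mathcal M$ is affine, the same is true of $H$. So $\rho$ is affine by Chevalley's theorem, and $a(H/k)\leq a(M/k)$.

We prove the reverse inequality. In setting (C), the group $G$ is linearly reductive. Every quasi-coherent sheaf $\cF$ on $M$ is therefore the direct summand $(\rho_*\rho^*\cF)^G$ of $\rho_*\rho^*\cF$. Thus $H^i(M,\cF)$ injects into $H^i(H,\rho^*\cF)$.

In setting (E), choose a finite surjective morphism $Z\to\mathcal M$ from an integral scheme (\cite{EHKV}, Theorem~2.7). Then $Z\to M$ is finite and surjective. As $H$ is smooth and irreducible, $M$ is normal and irreducible. So the trace map shows that $H^i(M,\cF)$ injects into $H^i(Z,\cF|_Z)$ for every constructible $\Ql$-sheaf $\cF$. Hence $\ce(M)\leq\ce(Z)$.

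The $G$-torsor $Q=H\times_{\mathcal M}Z$ over $Z$ is finite over $H$, so $\ce(Q)\leq\ce(H)$. Let $\cF$ be a constructible sheaf on $Z$. Since $G$ is connected, the Leray spectral sequence reads
$$H^i(Z,\cF)\otimes H^{i'}(G,\Ql)\Longrightarrow H^{i+i'}(Q,\cF|_Q).$$
The cohomology of $G$ is an exterior algebra on classes of degrees $3,5,\dots,2N+1$, so its top degree is $\dim G$. If $i$ is maximal with $H^i(Z,\cF)\neq0$, it follows that $H^{i+\dim G}(Q,\cF|_Q)\neq0$. The support of $\cF|_Q$ has dimension $\dim\Supp\cF+\dim G$. Therefore $\ce(Z)\leq\ce(Q)$.
\end{proof}

\subsection{Affine space bundles}

The next proposition bounds the amplitude of a scheme $\cX$ by means of an affine space bundle $T$ over it. It only requires $T$ to have small amplitude over an \emph{open subset} of a relatively affine scheme. The missing closed subset is accounted for by the second term of the maximum.

\begin{prop}\label{key}
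Let $W$ be an $S$-scheme, covered by two open subsets $W'$ and $W''$. Let $\phi:\cX\to W'$ and $u:\bar T\to W$ be morphisms of $S$-schemes. Put $\bar T'=u^{-1}(W')$ and $T=\cX\times_W\bar T$. Assume that, for some integers $q,r\geq0$:
\begin{enumerate}[(1)]
\item $\bar T$ is affine over $S$;
\item the projection $p:T\to\cX$ is, Zariski locally on $\cX$, isomorphic to $\Aff^r_{\cX}$;
\item $a(T/\bar T')\leq q$.
\end{enumerate}
Then
$$a(\cX/S)\leq\max\big(q+r,\ a(\phi^{-1}(W'')/S)\big).$$
\end{prop}

\begin{proof}
Let $K\in D^{\leq0}(\cX)$. We must show that $h^i(\cX/S,K)=0$ when $i$ exceeds the maximum. In setting (C), it suffices to treat the case where $K$ is a sheaf placed in degree $0$. We shall construct $K^+\in D(W)$ such that
\begin{equation}\label{extension}
K^+|_{W'}\simeq R\phi_*K,\qquad h^i(W/S,K^+)=0\ \text{ for } i>q+r.
\end{equation}

Suppose that this has been done, and consider the exact Mayer--Vietoris sequence
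$$h^i(W/S,K^+)\to h^i(W'/S,K^+)\oplus h^i(W''/S,K^+)\to h^i(W'\cap W''/S,K^+).$$
Its last term is $h^i(\phi^{-1}(W'')/S,K)$. So both outer terms vanish when $i$ exceeds the maximum. Hence so does $h^i(W'/S,K^+)=h^i(\cX/S,K)$, as required.

\smallskip
\emph{Construction in setting (E).} Let $\psi':T\to\bar T'$ be the projection and $\iota:\bar T'\to\bar T$ the inclusion. Set
$$K^+=Ru_*\,\iota_!\,R\psi'_*\,p^*K.$$
By (2) and homotopy invariance, $Rp_*p^*K=K$. This gives the first property in (\ref{extension}). We have $p^*K\in D^{\leq r}(T)$, so $R\psi'_*p^*K\in D^{\leq q+r}(\bar T')$ by (3). Extension by zero preserves the dimensions of supports, so $\iota_!R\psi'_*p^*K\in D^{\leq q+r}(\bar T)$. The second property now follows from (1).

\smallskip
\emph{Construction in setting (C).} Put $\mathcal E^m=p^*K\otimes\Omega^m_{T/\cX}$ for $0\leq m\leq r$. The relative de Rham complex
\begin{equation}\label{dR}
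0\to K\to p_*\mathcal E^0\to\dots\to p_*\mathcal E^r\to0
\end{equation}
has $\cO_{\cX}$-linear differentials. It is exact by (2), because the characteristic is zero.

Choose a finite affine open cover of $\cX$ and pull it back to an affine open cover of $T$. Let $\psi:T\to\bar T$ be the projection. Let $C^{m,\bullet}$ be the direct image under $\psi$ of the \v Cech resolution of $\mathcal E^m$ for this cover. It is a complex of quasi-coherent sheaves on $\bar T$ that computes $R\psi_*\mathcal E^m$.

By (1), the morphism $u$ is affine, so $u_*$ is exact. The differentials of (\ref{dR}) induce $\cO_W$-linear morphisms of complexes $u_*C^{m,\bullet}\to u_*C^{m+1,\bullet}$. Truncation is functorial, so the complexes
$$\tau_{\leq q}\,u_*C^{m,\bullet}=u_*\,\tau_{\leq q}C^{m,\bullet}\qquad(0\leq m\leq r)$$
form a double complex. Let $K^+$ be its total complex.

By (3), truncation does not change the cohomology of $C^{m,\bullet}$ over $\bar T'$. Over $W'$, the complex $K^+$ is therefore quasi-isomorphic to the untruncated total complex. By (\ref{dR}), the latter computes $R\phi_*K$. This is the first property in (\ref{extension}).

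Finally, $K^+$ is concentrated in degrees $[0,q+r]$, and its terms are direct images of quasi-coherent sheaves on $\bar T$. By (1), these terms have no higher direct images on $S$. This gives the second property.
\end{proof}

\section{Optimality}\label{optimal}

We now prove Theorem~\ref{lower}; hypothesis (\ref{hyp}) is not used. The method is to construct an affine morphism to $M$ from a variety that has cohomology in high degree.

Write $\mathcal D=\{\delta_1<\dots<\delta_s\}$. We may assume that $s\geq2$. For $0\leq i\leq s$, put $m_i=c_{\delta_{i+1}}+\dots+c_{\delta_s}$. Then $m_s=0$ and $m_{i-1}-m_i=c_{\delta_i}$, and
\begin{equation}\label{nuD}
\nu(\mathcal D)=\sum_{i=1}^{s-1}m_i(m_{i-1}-m_i).
\end{equation}

\subsection{A family of weighted complete intersections}

For $1\leq i\leq s-1$, let $y_i$ be a column of $m_i$ variables of weight $\delta_i$. The variables $x$ have weight $1$. Choose the following polynomials to be general:
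\begin{itemize}
\item a column $A_0$ of $c-m_0$ forms in $x$, whose degrees are the $d_j\notin\mathcal D$;
\item for $1\leq i\leq s$, a column $A_i$ of $m_{i-1}$ weighted forms of degree $\delta_i$ in $x,y_1,\dots,y_{i-1}$.
\end{itemize}
Let $\Aff$ be the affine space of tuples $t=(t_1,\dots,t_{s-1})$, where $t_i$ is a matrix with $m_{i-1}$ rows and $m_i$ columns. Let $\Aff^\circ\subset\Aff$ be the open subset where every $t_i$ is injective. Set
$$R=\cO(\Aff)[x,y]\big/(A_0,\ A_1-t_1y_1,\ \dots,\ A_{s-1}-t_{s-1}y_{s-1},\ A_s)$$
and $\cZ=\Proj R$. The number of equations exceeds the number of variables $y$ by $c$. So the expected relative dimension of $\cZ\to\Aff$ is $n$.

\begin{lem}\label{family}
There is an affine open neighbourhood $\Omega$ of $0$ in $\Aff$ such that $\cZ_\Omega\to\Omega$ is smooth of relative dimension $n$, and such that the coordinates $x$ define a finite morphism $\cZ_\Omega\to\PP^N_\Omega$.
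\end{lem}

\begin{proof}
Consider first the fibre $\cZ_0$. For $i\geq2$, setting $x=y_1=\dots=y_{i-2}=0$ in $A_i$ gives $m_{i-1}$ general forms of degree $\delta_i/\delta_{i-1}$ in the $m_{i-1}$ variables $y_{i-1}$. This is where divisibility is used. These forms have only the trivial common zero. So at $t=0$, the equation $x=0$ forces successively $y_1=0,\dots,y_{s-1}=0$. Hence $x\neq0$ on $\cZ_0$.

Let $V_i$ be the open subset $\{x\neq0\}$ of $\Proj k[x,y_1,\dots,y_i]$. Then $V_0=\PP^N$, and $V_i\to V_{i-1}$ is a vector bundle of rank $m_i$. The weighted forms of degree $\delta_{i+1}$ define an immersion of $V_i$ into a projective space.

The equations $A_0=A_1=0$ define a smooth subscheme of $V_0$ of dimension $n$. Suppose that $A_0,\dots,A_i$ define a smooth subscheme of $V_{i-1}$ of dimension $n$. Its preimage in $V_i$ is smooth of dimension $n+m_i$, and $A_{i+1}$ cuts it by $m_i$ general hyperplanes. By Bertini's theorem, valid here in every characteristic, the result is smooth of dimension $n$. By induction, $\cZ_0$ is smooth of the expected dimension.

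The points of $\cZ$ at which $x=0$, or at which the relative Jacobian matrix does not have maximal rank, form a closed subset. It does not meet $\cZ_0$. Since $\cZ\to\Aff$ is proper, it does not meet $\cZ_\Omega$ for some affine neighbourhood $\Omega$ of $0$. The morphism $\cZ_\Omega\to\PP^N_\Omega$ is then proper and affine, hence finite.
\end{proof}

Put $U=\Omega\cap\Aff^\circ$. Locally on $U$, the equations $A_i=t_iy_i$ express $y_i$ as a polynomial in $x,y_1,\dots,y_{i-1}$. They leave $m_{i-1}-m_i=c_{\delta_i}$ equations of degree $\delta_i$ in these variables. Eliminating all the $y_i$, we see that $\cZ_U\subset\PP^N_U$ is a family of smooth complete intersections of degrees $(d_1,\dots,d_c)$. It defines a morphism $U\to H$.

\begin{prop}\label{affinemap}
The morphism $U\to H$ is affine.
\end{prop}

\begin{proof}
Since $\Omega$ is affine, it suffices to show that the graph of $U\to H$ is closed in $H\times\Omega$. Let $O$ be a discrete valuation ring with residue field $\kappa$. Consider a morphism $\Spec O\to H\times\Omega$ that sends the generic point into the graph. Let $t\in\Omega(\kappa)$ be the image of the closed point. We must show that every $t_i$ is injective.

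The map to $H$ gives a family $X\subset\PP^N_O$ of smooth complete intersections, with the same generic fibre as $\cZ_O$. As $\cZ_O$ is flat over $O$, the finite morphism $\cZ_O\to\PP^N_O$ factors through $X$. The resulting morphism $\cZ_O\to X$ is finite and birational, and $X$ is normal. So it is an isomorphism.

Thus $\cZ_t$ is embedded in $\PP^N_\kappa$ as a complete intersection of positive dimension. Consequently, the composite
$$\kappa[x]\to R_t\to\bigoplus_{m\geq0}H^0(\cZ_t,\cO(m))$$
is surjective. The second map is injective, because $R_t$ is a complete intersection ring of dimension $n+1$ and so has positive depth. Hence $R_t$ is generated by $x$.

Modulo $(x)+(y)^2$, all the $A_i$ vanish, and the only remaining relations are $t_iy_i=0$. These relations must therefore kill all the variables $y$. This means that every $t_i$ is injective.
\end{proof}

\subsection{Proof of the lower bound}

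\begin{lem}\label{top}
We have $H^{\dim U+\nu(\mathcal D)}(U,\Ql)\neq0$.
\end{lem}

\begin{proof}
Consider the variety of injective linear maps $k^m\to k^{m'}$. Choosing the columns one at a time exhibits it as an iterated fibration, with fibres $\Aff^{m'}\setminus\Aff^{i}$ for $0\leq i<m$. Such a fibre has the cohomology of a sphere of dimension $2(m'-i)-1$, and the monodromy is trivial. So this variety has nonzero cohomology in degree
$$\sum_{i=0}^{m-1}\big(2(m'-i)-1\big)=mm'+m(m'-m).$$
By the K\"unneth formula and (\ref{nuD}), $\Aff^\circ$ has nonzero cohomology in degree $\dim\Aff+\nu(\mathcal D)$.

Let $\iota:\Aff^\circ\to\Aff$ be the inclusion. The complex $R\iota_*\Ql$ is equivariant under homotheties. For such a complex, restriction to the stalk at $0$ is an isomorphism on cohomology (the contraction principle, see \cite{Springer}). This restriction map factors as
$$H^*(\Aff^\circ,\Ql)\to H^*(U,\Ql)\to H^*\big((R\iota_*\Ql)_0\big).$$
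Hence the first arrow is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Proposition~\ref{affinemap} and Lemma~\ref{quotient}, the morphism $U\to M$ is affine. So $a(M/k)\geq a(U/k)$ in both settings. Lemma~\ref{top} gives $\ce(U)\geq\nu(\mathcal D)$.

In characteristic zero, the comparison theorems show that the smooth variety $U$ also has nonzero algebraic de Rham cohomology in degree $\dim U+\nu(\mathcal D)$. By the Hodge--de Rham spectral sequence, $H^q(U,\Omega^p_U)\neq0$ for some $p\leq\dim U$ and $q$ with $p+q=\dim U+\nu(\mathcal D)$. Therefore $\cd(U)\geq\nu(\mathcal D)$.
\end{proof}

\end{document}
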